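\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\drep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the Weyl-Kac formula in Deligne's category]
{A short proof of the Weyl-Kac character formula in Deligne's category}
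\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pakharev's formula for the characters of irreducible modules with dominant highest weight over the affine Lie algebra in $\drep(GL_t)$, $\drep(O_t)$, and $\drep(Sp_t)$. Using the Casimir operator, we deduce it from the Weyl character formula for a finite-dimensional Lie algebra. The proof needs neither the classical Weyl-Kac formula nor interpolation from integer ranks. It works over any field of characteristic $0$ and for every $t\notin\Q$, whereas the original statement assumes that $t$ is transcendental.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\kk$ is a field of characteristic zero, $t\in\kk$, and $G$ is one of $GL$, $O$, $Sp$. Deligne's category $\drep(G_t)$ plays the role of the representation category of a classical group whose defining representation has dimension $t$. Accounts of these categories can be found in \cite[Sections 9, 10]{Del}, \cite[Sections 2.5, 2.6]{Et}, \cite{CW}, and \cite{CH}.

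Etingof introduced the affine Lie algebra in $\drep(G_t)$ and asked for the characters of the irreducible quotients $L(\phi)$ of its parabolic Verma modules $M(\phi)$, see \cite[Problem 6.2]{Et}. For dominant $\phi$ and transcendental $t$, the answer is the stable Weyl-Kac formula of Pakharev \cite[Section 3.4]{Pak}:
\begin{equation}\label{eq:main}
  \ch L(\phi)=\sum_{w\in W^X}(-1)^{l(w)}\ch M(w\cdot\phi).
\end{equation}
Here $W^X$ is a set of shortest coset representatives in the Weyl group of type $A_\infty$, $D_\infty$, or $C_\infty$. His proof starts from the Weyl-Kac formula in rank $n$ and shows that both sides stabilize. The left side requires a family of abelian categories over the $t$-line, and the right side requires bounds on the supports of Weyl group elements. Motorin \cite{Mot} extended the formula to interpolated Kac-Moody algebras attached to graphs, again for transcendental parameters. For the parabolic category $\mathcal{O}$ of the non-affine algebra $\lie{gl}_t$, Wan \cite{Wan} reached algebraic values of the parameters by means of categorical actions.

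We prove \eqref{eq:main} for all $t\notin\Q$, working at the given value of $t$. There are two steps. First, the eigenvalue of the Casimir operator is linear in $t$. Its coefficient of $t$ shows that the Verma modules in the expansion of $\ch L(\phi)$ all have the same value of one integer $D$. Second, $D$ is the eigenvalue of a central element in a \emph{finite-dimensional} reductive Lie algebra, and passing to an eigenspace turns $M(\phi)$ and $L(\phi)$ into the parabolic Verma module and the irreducible module of that algebra. The Weyl character formula then gives the coefficients.

Both steps adapt classical ideas. The expansion by means of the Casimir operator is the opening of Kac's proof of his formula \cite[Sections 9.8, 10.4]{Kac}, and the Sugawara form of this operator in a tensor category appears in \cite[Section 6]{Et}. The second step is a version of truncation to a Levi subalgebra \cite{Sm}, \cite[II.2.11]{Jan}. The outcome resembles the fact that characters of an ordinary affine algebra at an irrational level are governed by a finite integral Weyl group, see \cite{KT}. The limit Dynkin diagrams and the formulas themselves are due to Pakharev.

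Section~\ref{sec:prelim} fixes the notation and states the standard facts that we use. Section~\ref{sec:proof} contains the two steps and the proof of \eqref{eq:main}, which is Theorem~\ref{thm:main}. In Section~\ref{sec:explicit} we show that the formula can fail for $t\in\Q\setminus\Z$, and we derive its explicit form for $GL$, which reads as follows.

\begin{theorem}\label{thm:gl}
Let $t\notin\Q$, let $\mu,\nu$ be partitions, and let $k\geq\mu_1+\nu_1$ be an integer. Then
\[
  \ch L([\mu,\nu]+k\Lambda_0)=\sum_{\text{partitions }\lambda}(-1)^{|\lambda|}q^{\delta(\lambda,\mu,\nu)}\ch M([\mu',\nu']+k\Lambda_0),
\]
where for $\lambda$ with Frobenius coordinates $(p_1,\ldots,p_b\mid q_1,\ldots,q_b)$ we put
\begin{align*}
  \delta(\lambda,\mu,\nu)&=|\lambda|+\sum_{i=1}^b(k-\mu_{q_i+1}-\nu_{p_i+1}),\\
  \mu'&=\lambda+(k-\nu_{p_1+1},\ldots,k-\nu_{p_b+1},\bar\mu_1,\bar\mu_2,\ldots),\\
  \nu'&=\lambda^{\top}+(k-\mu_{q_1+1},\ldots,k-\mu_{q_b+1},\bar\nu_1,\bar\nu_2,\ldots).
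\end{align*}
Here $\bar\mu$ is $\mu$ with the entries $\mu_{q_i+1}$ deleted, and $\bar\nu$ is $\nu$ with the entries $\nu_{p_i+1}$ deleted.
\end{theorem}

In \cite{Pak} the deleted entries of $\nu$ are printed as $\nu_{q_i+1}$. This is a misprint: the computation in \cite[Section 4.1]{Pak} agrees with the version above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and bipartitions}

We write $|\lambda|$ for the size of a partition and $\lambda^\top$ for its transpose. Its Frobenius coordinates are $p_i=\lambda_i-i$ and $q_i=\lambda^\top_i-i$ for $1\le i\le b$, where $b$ is the number of diagonal boxes. A \emph{label} means a partition in the cases $O$ and $Sp$, and a pair of partitions $\lambda=[\mu,\nu]$, of size $|\lambda|=|\mu|+|\nu|$, in the case $GL$.

\subsection{Deligne's category}

Assume $t\notin\Z$. Let $\C=\drep(G_t)$, and let $V$ be its generating object, of dimension $t$. Denote by $\Sch_\lambda V$ the Schur functor of $V$, with the convention $\Sch_{[\mu,\nu]}V=\Sch_\mu V\otimes\Sch_\nu V^*$. We need three standard facts, for which see \cite[Sections 9, 10]{Del} and \cite[Sections 2.5, 2.6]{Et}.
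\begin{enumerate}
\item[(D1)] $\C$ is a semisimple symmetric tensor category with $\End(\one)=\kk$.
\item[(D2)] An object of dimension $t$ in a symmetric tensor category is the image of $V$ under a symmetric tensor functor from $\C$. In the cases $O$ and $Sp$ the object must carry a nondegenerate symmetric, resp.\ skew-symmetric, form.
\item[(D3)] The simple objects $L_\lambda$ are indexed by labels, and $\Sch_\lambda V$ is the direct sum of $L_\lambda$ and of objects $L_\kappa$ with $|\kappa|<|\lambda|$.
\end{enumerate}

The Lie algebra $\g=\lie{gl}(V)$, $\lie{o}(V)$, or $\lie{sp}(V)$ acts naturally on all objects of $\C$. Put $\g'=\lie{sl}(V)$ in the case $GL$, and $\g'=\g$ otherwise. We equip $\g$ with the form $(x,y)=\tr(xy)$ in the cases $GL$ and $Sp$, and $(x,y)=\frac12\tr(xy)$ in the case $O$. Let $C$ be the Casimir operator of $\g$ for this form. Put $\eta=1$ in the cases $GL$ and $O$, and $\eta=\frac12$ in the case $Sp$.

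\begin{lemma}\label{lem:scalar}
The operator $C$ acts on $L_\lambda$ by a scalar $C(\lambda)\in\eta t|\lambda|+\Q$.
\end{lemma}

\begin{proof}
Embed $L_\lambda\subset\Sch_\lambda V$ in a tensor product of $m=|\lambda|$ factors $V$ or $V^*$. On a single factor, $C$ equals $t$, $t-1$, or $(t+1)/2$ in the cases $GL$, $O$, $Sp$. On the product, $C$ is $m$ times this number plus a cross term for each pair of factors. A cross term is $2\eta$ times the transposition of the two factors (absent for a pair $V,V^*$ in the case $GL$), plus a morphism which passes through a product of $m-2$ factors. The latter vanishes on $L_\lambda$ by (D3). The sum of the transpositions acts on $\Sch_\lambda V$ by an integer, the sum of the contents of the boxes of $\lambda$.
\end{proof}

Let $2h$ be the value of $C$ on $\g'$. The label of $\g'$ has size $2$, so $h\in\eta t+\Q$. Explicitly, $h=t$, $t-2$, or $t/2+1$.

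As usual, formulas written with elements stand for identities between morphisms. In particular, $\sum_a x_a\otimes x^a$ denotes the symmetric invariant morphism $\one\to\g'\otimes\g'$ inverse to the form. Vector spaces are regarded as multiples of $\one$.

\subsection{The affine Lie algebra and its modules}

The affine Lie algebra is $\hat\g=\lie{u}^-\oplus\lie{l}\oplus\lie{u}^+$, where $\lie{u}^{\pm}=\bigoplus_{i>0}\g'z^{\pm i}$ and $\lie{l}=\g\oplus\kk c\oplus\kk d$. The element $c$ is central, and
\[
  [xz^m,yz^n]=[x,y]z^{m+n}+m\delta_{m,-n}(x,y)c,\qquad [d,xz^m]=mxz^m.
\]
In the case $GL$ we have put $\g$ rather than $\g'$ into $\lie{l}$. This does not change the modules, since $\g$ acts naturally on every object anyway.

Fix a level $k\in\Z$. A \emph{module} is a graded object $P=\bigoplus_{j\in\Z}P_j$, with $P_j\in\C$ and $P_j=0$ for $j\gg0$, together with an action of $\hat\g$ in which $\g$ acts naturally, $c$ acts by $k$, and $d$ acts on $P_j$ by $j$. Its character is $\ch P=\sum_j[P_j]q^{-j}$, a series with coefficients in the Grothendieck group of $\C$. A graded subobject is \emph{singular} if $\lie{u}^+$ kills it.

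For $\psi=\lambda+k\Lambda_0+j\delta$, with $\lambda$ a label, let $L_\psi$ be the object $L_\lambda$ placed in degree $j$. We call $j$ the degree of $\psi$. The parabolic Verma module is $M(\psi)=U(\hat\g)\otimes_{U(\lie{l}\oplus\lie{u}^+)}L_\psi$, and $L(\psi)$ is its unique simple quotient. The PBW theorem holds in symmetric tensor categories in characteristic zero \cite[Section 1.3.7]{DM}. Thus symmetrization followed by the action gives an isomorphism of graded objects
\begin{equation}\label{eq:pbw}
  S(\lie{u}^-)\otimes L_\psi\cong M(\psi).
\end{equation}

\subsection{Limit Dynkin diagrams}

We use the root data of \cite[Section 3.2]{Pak}, with $c$ rescaled in the case $Sp$ so that $\langle\Lambda_0,c\rangle=1$. The meaning of $k$ is unchanged. Let $B=\Z$ in the case $GL$, and $B=\Z_{>0}$ otherwise. The weight lattice $\hat P$ has basis $\epsilon_i$ ($i\in B$), $\Lambda_0$, $\delta$, with coordinate functions $E_i$, $c$, $d$. The simple roots and coroots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\alpha_i^\vee=E_i-E_{i+1}$ for $i\in B\setminus\{0\}$, together with the following.

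\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Case $GL$: & $\alpha_0=\delta+\epsilon_0-\epsilon_1$, & $\alpha_0^\vee=c+E_0-E_1$,\\
Case $O$: & $\alpha_0=\delta-\epsilon_1-\epsilon_2$, & $\alpha_0^\vee=c-E_1-E_2$,\\
Case $Sp$: & $\alpha_0=\delta-2\epsilon_1$, & $\alpha_0^\vee=c-E_1$.
\end{tabular}
\end{center}
\medskip

Let $X$ be the set of nonzero vertices. A partition $\lambda$ is identified with the weight $\sum_i\lambda_i\epsilon_i$, and $[\mu,\nu]$ with $\sum_i\mu_i\epsilon_i-\sum_i\nu_i\epsilon_{1-i}$. The weights $\lambda+k\Lambda_0+j\delta$, with $\lambda$ a label, are then exactly the \emph{$X$-dominant} weights of level $k$, that is, those which are nonnegative on $\alpha_i^\vee$ for all $i\in X$. Such a weight is \emph{dominant} if it is also nonnegative on $\alpha_0^\vee$.

The Weyl group $W$ is generated by the simple reflections $s_i$. Its dot action is given by $s_i\cdot\psi=\psi-(\langle\psi,\alpha_i^\vee\rangle+1)\alpha_i$. The set of $X$-reduced elements is
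\[
  W^X=\{w\in W\mid w^{-1}\alpha_i>0\text{ for all }i\in X\}.
\]

For $N\geq2$ put $B_N=\{i\in B\mid -N<i\leq N\}$. Let $\hat P_N\subset\hat P$ be spanned by $\Lambda_0$, $\delta$, and the $\epsilon_i$ with $i\in B_N$. Let $W_N\subset W$ be generated by the $s_i$ with $|i|<N$. An element of $W_N$ keeps $\alpha_i$ positive when $|i|\ge N$, so $W^X\cap W_N$ is the set of $X$-reduced elements of the finite Weyl group $W_N$.

\subsection{Weyl formula in the finite case}

Let $\lie{m}$ be a split finite-dimensional reductive Lie algebra with Weyl group $W_{\lie m}$, and let $\lie{m}=\lie{n}^-\oplus\lie{m}_0\oplus\lie{n}^+$ be the parabolic decomposition given by a set $X$ of simple roots. For an integral $X$-dominant weight $\psi$, let $K_\psi$ be the irreducible $\lie{m}_0$-module of highest weight $\psi$. Let $M_{\lie m}(\psi)$ be the module induced from $K_\psi$ on $\lie{m}_0\oplus\lie{n}^+$, and let $L_{\lie m}(\psi)$ be its simple quotient.

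\begin{theorem}[Weyl]\label{thm:weyl}
If $\phi$ is dominant integral, then the weights $w\cdot\phi$, $w\in W_{\lie m}^X$, are distinct and $X$-dominant, and
\[
  \ch L_{\lie m}(\phi)=\sum_{w\in W_{\lie m}^X}(-1)^{l(w)}\ch M_{\lie m}(w\cdot\phi).
\]
\end{theorem}

This is the Weyl character formula with its terms grouped into cosets of the Weyl group of $\lie{m}_0$, see \cite[Chapters 2 and 9]{Hum}.

\section{Stable Weyl-Kac formula}\label{sec:proof}

\subsection{The Casimir operator}

Put $S_i=\sum_a(x_az^{-i})(x^az^i)$. On any module we define
\[
  \Omega=C+2(k+h)d+2\sum_{i>0}S_i.
\]
The sum is finite in each degree.

\begin{lemma}\label{lem:omega}
The operator $\Omega$ commutes with $\hat\g$.
\end{lemma}

\begin{proof}
The classical computation applies, and we recall it. As a morphism of graded objects, $\Omega$ commutes with $\lie l$. We may replace $C$ by $S_0$: they differ only in the case $GL$, by $I^2/t$, where the identity $I\in\g$ is central in $\hat\g$. For $y\in\g'$ and $m\neq0$ put $Z_r=\sum_a([y,x_a]z^{m-r})(x^az^r)$. By invariance, $\sum_a[y,x_a]\otimes x^a=-\sum_a x_a\otimes[y,x^a]$, and so this tensor is skew-symmetric. Hence
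\begin{gather*}
  [yz^m,S_i]=Z_i-Z_{i+m}+mk(\delta_{m,i}+\delta_{m,-i})\,yz^m,\\
  Z_r+Z_{m-r}=\sum_a[[y,x_a],x^a]z^m=2h\,yz^m.
\end{gather*}
Summing the first identity over $i$, we get
\[
  \Big[yz^m,S_0+2\sum_{i>0}S_i\Big]=2mk\,yz^m+\sgn(m)\sum_r(Z_r+Z_{m-r})=2m(k+h)\,yz^m,
\]
where $\min(0,m)<r\leq\max(0,m)$. This cancels against $[yz^m,2(k+h)d]$.
\end{proof}

\begin{definition}
For an $X$-dominant weight $\psi=\lambda+k\Lambda_0+j\delta$, put $D(\psi)=|\lambda|+2j$.
\end{definition}

\begin{lemma}\label{lem:expansion}
Let $t\notin\Q$, and let $\phi$ be $X$-dominant. Then
\begin{equation}\label{eq:expansion}
  \ch L(\phi)=\sum_{\psi\,:\,D(\psi)=D(\phi)}a_\psi\ch M(\psi),\qquad a_\psi\in\Z.
\end{equation}
The weights with $a_\psi\ne0$ have degrees bounded above, and there are finitely many of them in each degree.
\end{lemma}

\begin{proof}
On a singular subobject $L_\psi$, and hence on $M(\psi)$, the operator $\Omega$ acts by
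\[
  \gamma(\psi)=C(\lambda)+2(k+h)j\in\eta t\,D(\psi)+\Q,
\]
by Lemma~\ref{lem:scalar}. Since $t\notin\Q$, the equality $\gamma(\psi)=\gamma(\phi)$ implies $D(\psi)=D(\phi)$.

Let $P$ be a nonzero module on which $\Omega$ acts by $\gamma(\phi)$, and let $j$ be its top degree. Then $P_j$ is singular, so it is a finite sum of objects $L_\psi$ with $\gamma(\psi)=\gamma(\phi)$. The induced map $f\colon\bigoplus M(\psi)\to P$ is an isomorphism in degrees $\geq j$, and
\[
  \ch P=\sum\ch M(\psi)-\ch\ker f+\ch\coker f.
\]
The modules $\ker f$ and $\coker f$ vanish in degrees $\geq j$, and $\Omega$ acts on them by $\gamma(\phi)$. Start with $P=L(\phi)$ and iterate.
\end{proof}

\subsection{A finite-dimensional subalgebra}

Fix $N\geq2$. Let $V_+$ be a vector space with basis $e_1,\ldots,e_N$. In the case $GL$, let $V_-$ have basis $e_{1-N},\ldots,e_0$. In the cases $O$ and $Sp$, let $V_-=V_+^*$, and give $V_+\oplus V_-$ the standard symmetric or symplectic form. By (D2) there is a symmetric tensor functor
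\[
  F\colon\C\to\drep(G_{t-2N}),\qquad F(V)=(V_+\oplus V_-)\oplus V',
\]
where $V'$ is the generating object of the target. It is exact because $\C$ is semisimple. We apply it to graded objects degree by degree.

The Lie algebra $F(\g)$ contains the ordinary Lie algebra $\lie a=\lie{gl}_{2N}$, $\lie{o}_{2N}$, or $\lie{sp}_{2N}$ of the space $V_+\oplus V_-$. Let $H\in\lie a$ act by $\pm1$ on $V_\pm$. It splits $\lie a$ into eigenspaces $\lie a_{-2}\oplus\lie a_0\oplus\lie a_2$, where $\lie a_0=\lie{gl}(V_+)\oplus\lie{gl}(V_-)$ in the case $GL$, and $\lie a_0=\lie{gl}(V_+)$ otherwise. The eigenvalues of $H$ on $F(\g')$ are integers between $-2$ and $2$, and the eigenobjects for $\pm2$ are $\lie a_{\pm2}$. Put
\[
  D=H+2d,\qquad \lie n^-=\lie a_2z^{-1},\qquad \lie n^+=\lie a_{-2}z,\qquad \lie m_0=\lie a_0\oplus\kk c\oplus\kk d.
\]
Since $2d$ acts on $F(\g')z^i$ by $2i$, we obtain the following.
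\begin{enumerate}
\item[$(*)$] The eigenvalues of $D$ are $\leq0$ on $F(\lie u^-)$ and $\geq0$ on $F(\lie u^+)$. The eigenobjects for the eigenvalue $0$ are $\lie n^-$ and $\lie n^+$.
\end{enumerate}

\begin{lemma}\label{lem:m}
The subalgebra $\lie m=\lie n^-\oplus\lie m_0\oplus\lie n^+$ of $F(\hat\g)$ is split reductive, and $D$ is central in it. The matrix units $E_i=E_{ii}\in\lie a_0$, $i\in B_N$, together with $c$ and $d$, form a basis of a Cartan subalgebra. The simple roots and coroots are $\alpha_i$ and $\alpha_i^\vee$ for $|i|<N$, and the above decomposition of $\lie m$ is the parabolic one given by the vertices $i\neq0$.
\end{lemma}

\begin{proof}
Define $\iota\colon\lie a\to\lie m$ by $\iota(x)=xz^{\mp1}$ on $\lie a_{\pm2}$ and $\iota(x)=x-\frac12(H,x)c$ on $\lie a_0$. We have $(H,[\lie a_0,\lie a_0])=0$, and $(H,[x,y])=-2(x,y)$ for $x\in\lie a_{-2}$, $y\in\lie a_2$. So $\iota$ is a homomorphism, and $\lie m=\iota(\lie a)\oplus\kk c\oplus\kk D$ with $c$ and $D$ central.

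Take as positive the roots of $\lie n^+$ and the roots $\epsilon_i-\epsilon_{i'}$ of $\lie a_0$ with $i<i'$. The simple roots are those of $\lie a_0$, with unchanged coroots, and $\delta-\theta$. Here $\theta=\epsilon_1-\epsilon_0$, $\epsilon_1+\epsilon_2$, or $2\epsilon_1$ is the highest weight of $\lie a_2$. Its coroot in $\lie a$ is $\theta^\vee=E_1-E_0$, $E_1+E_2$, or $E_1$. In each case $(H,\theta^\vee)=2$, so the coroot of $\delta-\theta$ is $\iota(-\theta^\vee)=c-\theta^\vee$.
\end{proof}

We regard the elements of $\hat P_N$ as weights of $\lie m$. The Weyl group of $\lie m$ is $W_N$.

\subsection{Truncation of $M(\psi)$ and $L(\psi)$}

For a module $P$ and $r\in\Z$, let $F(P)^r$ be the eigenobject of $D$ in $F(P)$ with eigenvalue $r$, and put
\[
  T_rP=\Hom(\one,F(P)^r).
\]
This is an ordinary $\lie m$-module, and the functor $T_r$ is exact. The degree $j$ part of $T_rP$ is a finite-dimensional $\lie m_0$-module which depends only on the object $P_j$, and does so additively. Therefore $T_r$ can be applied to a linear relation between characters, such as \eqref{eq:expansion}.

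\begin{lemma}\label{lem:truncation}
Let $\psi$ be $X$-dominant and $r=D(\psi)$. If $\psi\in\hat P_N$, then
\[
  T_rM(\psi)\cong M_{\lie m}(\psi),\qquad T_rL(\psi)\cong L_{\lie m}(\psi).
\]
If $\psi\notin\hat P_N$, then $T_rM(\psi)=0$.
\end{lemma}

\begin{proof}
Write $\psi=\lambda+k\Lambda_0+j\delta$. The eigenvalues of $H$ on $F(\Sch_\lambda V)$ are at most $|\lambda|$. The eigenobject for $|\lambda|$ is the vector space $\Sch_\lambda V_+$, or $\Sch_\mu V_+\otimes\Sch_\nu V_-^*$ in the case $GL$. The other summands $L_\kappa$ in (D3) have $|\kappa|<|\lambda|$ and lie in $\Sch_\kappa V$, so they do not contribute to it. Hence the eigenvalues of $D$ on $F(L_\psi)$ are at most $r$, and the eigenobject for $r$ is $K_\psi$ if $\psi\in\hat P_N$, and zero otherwise.

By \eqref{eq:pbw} and $(*)$, the eigenvalues of $D$ on $F(M(\psi))$ are also at most $r$, and $F(M(\psi))^r$ is zero if $\psi\notin\hat P_N$. If $\psi\in\hat P_N$, it is the vector space $S(\lie n^-)\otimes K_\psi$, freely generated by $K_\psi$ over the abelian algebra $\lie n^-$. As $\lie n^+$ kills $K_\psi$, this module is $M_{\lie m}(\psi)$.

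Consequently $T_rL(\psi)$ is a quotient of $M_{\lie m}(\psi)$ with $K_\psi$ in degree $j$. It remains to prove that it is simple. For $j'<j$, consider the morphism adjoint to the action of $\lie u^+$,
\[
  \beta\colon L(\psi)_{j'}\to\bigoplus_{i=1}^{j-j'}(\g')^*\otimes L(\psi)_{j'+i}.
\]
Its kernel is singular, so it generates a submodule which vanishes in degree $j$. Since $L(\psi)$ is simple, $\beta$ is injective, and so is $F(\beta)$.

Suppose that $v\in T_rL(\psi)$ has degree $j'<j$ and is killed by $\lie n^+$. By $(*)$, the other eigenobjects of $D$ in $F(\lie u^+)$ raise the eigenvalue of $D$ above $r$, so they kill $v$ too. Thus $F(\beta)v=0$, and $v=0$. Now a nonzero $\lie m$-submodule of $T_rL(\psi)$ is graded because $d\in\lie m$, and its top component is killed by $\lie n^+$. This component therefore has degree $j$ and equals $K_\psi$, which generates the whole module.
\end{proof}

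\subsection{The stable formula}

\begin{theorem}\label{thm:main}
Let $G$ be $GL$, $O$, or $Sp$, let $t\in\kk\setminus\Q$, and let $\phi\in\hat P$ be dominant. Then
\[
  \ch L(\phi)=\sum_{w\in W^X}(-1)^{l(w)}\ch M(w\cdot\phi),
\]
and the sum is finite in each degree.
\end{theorem}

\begin{proof}
Take any $N\ge2$ with $\phi\in\hat P_N$, and apply $T_{D(\phi)}$ to \eqref{eq:expansion}. Every $\psi$ in that sum has $D(\psi)=D(\phi)$, so Lemma~\ref{lem:truncation} gives
\begin{equation}\label{eq:finite}
  \ch L_{\lie m}(\phi)=\sum_{\psi\in\hat P_N}a_\psi\ch M_{\lie m}(\psi),
\end{equation}
where we set $a_\psi=0$ for the weights absent from \eqref{eq:expansion}. Such an expansion is unique: the top degree of a nontrivial relation would be a linear relation between the characters of the $K_\psi$.

By Lemma~\ref{lem:m}, $\phi$ is dominant integral for $\lie m$. Compare \eqref{eq:finite} with Theorem~\ref{thm:weyl}. We find that the weights $w\cdot\phi$ with $w\in W^X\cap W_N$ are distinct, that $a_{w\cdot\phi}=(-1)^{l(w)}$, and that $a_\psi=0$ for every other $\psi\in\hat P_N$. The numbers $a_\psi$ do not depend on $N$, while $\hat P=\bigcup_N\hat P_N$ and $W=\bigcup_NW_N$. So \eqref{eq:expansion} is the required formula.
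\end{proof}

\begin{remark}
Dominance of $\phi$ was not used to obtain \eqref{eq:finite}. Thus for $t\notin\Q$ and any $X$-dominant $\phi$ of integer level, the coefficients $a_\psi$ are those of the parabolic category $\mathcal O$ of $\lie{gl}_{2N}$, $\lie{o}_{2N}$, or $\lie{sp}_{2N}$, for any $N$ such that $\phi,\psi\in\hat P_N$.
\end{remark}

\section{Explicit calculations}\label{sec:explicit}

\subsection{The explicit formula for $GL$}

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
The weight $\phi=[\mu,\nu]+k\Lambda_0$ is dominant, since $\langle\phi,\alpha_0^\vee\rangle=k-\mu_1-\nu_1$. We write out the terms of Theorem~\ref{thm:main}. To a weight $\psi$ of level $k$ attach the sequence
\[
  \xi_i=\langle\psi,E_i\rangle-i\quad(i>0),\qquad \xi_i=\langle\psi,E_i\rangle+k-i\quad(i\leq0).
\]
Then $\langle\psi,\alpha_i^\vee\rangle+1=\xi_i-\xi_{i+1}$ for all $i$, so the dot action of $s_i$ exchanges $\xi_i$ and $\xi_{i+1}$. Thus $W$ is the group of finitary permutations of $\Z$, and $w\cdot\psi$ has the sequence $(\xi_{\sigma(i)})$, where $\sigma=w^{-1}$.

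We have $w\in W^X$ exactly when $\sigma$ increases on $\Z_{>0}$ and on $\Z_{\leq0}$. In that case the numbers $\lambda_i=i-\sigma(i)$, $i\geq1$, form a partition. For any partition $\lambda$, the numbers $i-\lambda_i$ and $1-j+\lambda^\top_j$, where $i,j\geq1$, list every integer once \cite[I.(1.7)]{Mac}. So $W^X$ is in bijection with the set of partitions, by
\[
  \sigma(i)=i-\lambda_i,\qquad\sigma(1-j)=1-j+\lambda_j^\top\qquad(i,j\geq1).
\]
The pair $(1-j,i)$ is an inversion of $\sigma$ if and only if $\lambda_i+\lambda_j^\top-i-j+1>0$, that is, if and only if $(i,j)$ is a box of $\lambda$. Hence $l(w)=|\lambda|$.

For $i\leq b$ we have $\sigma(i)=-p_i$ and $\sigma(1-i)=q_i+1$. The values $\sigma(b+1),\sigma(b+2),\ldots$ are the remaining positive integers in increasing order. The values $\sigma(-b),\sigma(-b-1),\ldots$ are the remaining nonpositive integers in decreasing order. The sequence of $\phi$ is $\xi_i=\mu_i-i$, $\xi_{1-i}=k-\nu_i+i-1$ for $i\geq1$. So the label $[\mu',\nu']$ of $w\cdot\phi$ is given by
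\begin{align*}
  \mu'_i&=\xi_{\sigma(i)}+i=\lambda_i+\begin{cases}k-\nu_{p_i+1},&i\leq b,\\ \bar\mu_{i-b},&i>b,\end{cases}\\
  \nu'_i&=k+i-1-\xi_{\sigma(1-i)}=\lambda^\top_i+\begin{cases}k-\mu_{q_i+1},&i\leq b,\\ \bar\nu_{i-b},&i>b.\end{cases}
\end{align*}
In particular, $|\mu'|-|\mu|=|\nu'|-|\nu|=\delta(\lambda,\mu,\nu)$. Since $w\cdot\phi$ occurs in \eqref{eq:expansion}, we have $D(w\cdot\phi)=D(\phi)$, and so the degree of $w\cdot\phi$ is $-\delta(\lambda,\mu,\nu)$.
\end{proof}

\subsection{Rational values of $t$}

The hypothesis $t\notin\Q$ cannot be weakened to $t\notin\Z$.

\begin{example}
Take $G=GL$, $t=-3/2$, $k=3$, and $\phi=[(1),(1)]+3\Lambda_0$. This weight is dominant, and $L_\phi=\g'$. Applying $yz$ to the copy $\sum_ax_az^{-1}\otimes x^a$ of $\one$ in $M(\phi)_{-1}$ gives
\[
  \sum_a[[y,x_a],x^a]+ky=(2t+k)y=0.
\]
This copy is therefore singular, and $\ch L(\phi)$ differs from $\ch M(\phi)$ in the coefficient of $q$. But $\delta(\lambda,(1),(1))\geq2$ for every nonempty $\lambda$, so the formula of Theorem~\ref{thm:gl} fails.
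\end{example}

\end{document}
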